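\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\setlist[enumerate]{label=(\roman*)}

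\begin{document}

\title[Sharp conditions for Minkowski measurability]{Minkowski measurability of infinite conformal graph directed systems: sharp conditions and the lattice case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limit set of a non-lattice conformal graph directed system in $\R^d$ has a local Minkowski content, provided that the Lyapunov exponent is finite and one integral over the first generation converges. This removes the projection condition, strong regularity and the power decay required by Kesseb\"ohmer and Kombrink. Under the strong open set condition, neither hypothesis can be weakened in the presence of the other. For lattice systems in the plane with totally disconnected closed limit set we show that the local Minkowski content does not exist. In particular, Lapidus' conjecture holds for all totally disconnected planar self-similar sets. Finally, we construct an infinitely generated lattice self-similar carpet of non-integer dimension which is Minkowski measurable, so that the conjecture does not extend to infinite systems.
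\end{abstract}
\subjclass[2020]{28A75, 28A80, 37D35, 60K05}
\keywords{Minkowski content; infinite conformal graph directed system; lattice system; Lapidus' conjecture; renewal theory}

\maketitle

\section{Introduction}

Self-similar and self-conformal sets, Apollonian gaskets and sets of continued fractions with restricted digits all arise as limit sets of conformal graph directed systems (cGDS). The Minkowski content measures the size of such a set in its own dimension, and its existence is tied to the arithmetic of the contraction rates. A finitely generated self-similar set with the open set condition is Minkowski measurable if the system is non-lattice \cite{Lap93,Fal95,Gat00}. Lapidus conjectured that lattice self-similar sets of non-integer dimension are never Minkowski measurable.

Kesseb\"ohmer and Kombrink \cite[Thm.~3.5]{KK17} extended the non-lattice result to infinite cGDS and obtained periodic asymptotics in the lattice case. They assume strong regularity and the existence of a feasible open set which satisfies a projection condition, a non-triviality condition and a power decay of the parallel volume in the first gap. Geometric assumptions of this kind occur also for finite conformal systems in $\R^d$ \cite{FK12,Kom15}. Under the open set condition alone, Bohl \cite{Boh12} obtained the average content for finite systems. Winter \cite{Win16} records as open both the existence of the local content in the non-lattice case and its non-existence in the lattice case.

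Our main result (Thm.~\ref{thm:main}) replaces these assumptions by two conditions, both automatic for finite systems. The first is that the Lyapunov exponent of the conformal measure is finite. The second is that the function $\dist(\cdot,\Pi)^{D-d}$ is locally integrable, where $D$ is the dimension and $\Pi$ contains one point from each piece of the first generation. If only the second condition holds, the content is zero. If only the first holds, then under the strong open set condition the content is infinite.

We then ask whether the periodic function in the lattice case really oscillates. Lapidus' conjecture is known on the line \cite{KW20} and for sets with pluriphase generators \cite{KPW16}. Freiberg and Lippold \cite{FL25,FL26} verified it for certain Cantor dusts and $n$-flake dusts in the plane. We prove it for every totally disconnected planar self-similar set, and we prove a local version for finite and infinite conformal systems (Thm.~\ref{thm:lattice}). On the other hand, the periodic function can be constant for an infinite system which satisfies all hypotheses of \cite{KK17} (Thm.~\ref{thm:carpet}). For finite systems we do not settle the conjecture when $d\ge3$, nor for planar sets without a neck in the sense of Def.~\ref{def:neck}.

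As in \cite{Gat00}, we compare the parallel volume of the set with that of its pieces. We show that the difference is automatically integrable, and we use the maximum principle of Choquet and Deny \cite{CD60} instead of a renewal theorem. The idea of detecting oscillation through a singularity of the parallel volume at a critical value of the distance function appears in \cite{FL26}. We use saddle points rather than local maxima, because Kneser's inequality \cite{Kne51} prevents their contributions from being cancelled.

Sec.~\ref{sec:defs} fixes the notation and Sec.~\ref{sec:main} states the results. Sec.~\ref{sec:appl} treats continued fractions and borderline examples. Auxiliary results are collected in Sec.~\ref{sec:prelim}, and the proofs follow in Sec.~\ref{sec:proofs}.

\section{Basic definitions}\label{sec:defs}

\subsection{Conformal graph directed systems}

Let $(V,E,i,t)$ be a directed multigraph with $V$ finite and $E$ countable. Finite and infinite words with $t(\om_k)=i(\om_{k+1})$ form the sets $E^*$ and $E^\infty$. The graph is assumed to be strongly connected, which is the finite irreducibility of \cite{KK17}, and not to be a single cycle. Two words are \emph{comparable} if one is a prefix of the other.

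\begin{defn}
Let $X_v\subset\R^d$, $v\in V$, be disjoint compact connected sets with open connected neighbourhoods $W_v$, and put $X=\bigcup_vX_v$. A family $\Phi$ of injective conformal $C^1$-maps $\phi_e\colon W_{t(e)}\to W_{i(e)}$ with $\phi_eX_{t(e)}\subset X_{i(e)}$ is a \emph{cGDS} if
\begin{enumerate}[label=(cGDS-\arabic*),leftmargin=*]
\item $\sup_e\sup_{X_{t(e)}}|\phi_e'|<1$;
\item for some $\alpha\in(0,1]$ the functions $\ln|\phi_e'|$ are $\alpha$-H\"older near $X$, uniformly in $e$ (this is automatic for $d\ge2$);
\item $X$ contains a feasible open set.
\end{enumerate}
Here $O=\bigcup_vO_v$ is \emph{feasible} if the $O_v\subset W_v$ are non-empty, open and disjoint, and the sets $\phi_eO_{t(e)}\subset O_{i(e)}$ are pairwise disjoint. A cGDS of similarities is an \emph{sGDS}.
\end{defn}

We do not need a cone condition. Write $\phi_\om=\phi_{\om_1}\circ\dots\circ\phi_{\om_n}$, and abbreviate $\phi_\om(A\cap W_{t(\om)})$ to $\phi_\om A$ for $A=X,O,F$. The code map is given by $\{\pi(\om)\}=\bigcap_n\phi_{\om_1\cdots\om_n}X$. The \emph{limit set} is $F=\pi(E^\infty)$, and $F_v=F\cap X_v$. A feasible open set is \emph{strong} if it meets $F$. Finite systems with one vertex always have a strong open set \cite{Sch94,PRSS01}.

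\subsection{Dimension, lattice systems and Minkowski content}

Let $A_\eps$ denote the closed $\eps$-neighbourhood of $A$. Fix a small $\rho_0>0$ (see Lem.~\ref{lem:bd}) and put
\[
Y_v=(X_v)_{\rho_0},\qquad Y=\bigcup_vY_v,\qquad r_\om=\sup_{Y_{t(\om)}}|\phi_\om'|,\qquad S_\om=-\ln|\phi_\om'|.
\]
The pressure is $P(s)=\lim_n\frac1n\ln\sum_{|\om|=n}r_\om^s$, and $D=\inf\{s:P(s)\le0\}>0$. By Bowen's formula $D$ is the Hausdorff dimension of $F$. One always has $P(D)\le0$, hence $\sum_er_e^D<\infty$; see \cite{MU03}. The system is \emph{regular} if $P(D)=0$, and \emph{strongly regular} if $\sum_er_e^s<\infty$ for some $s<D$. Define
\[
\cL f(y)=\sum_e|\phi_e'(y)|^Df(\phi_ey),\qquad y\in Y,
\]
where such sums always run over the edges with $y\in Y_{t(e)}$. A regular system has a $D$-conformal probability measure $\nu=\cL^*\nu$ and a density $h=\cL h$ with $\int h\dd\nu=1$ (Thm.~\ref{thm:RPF}). Its \emph{Lyapunov exponent} is
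\[
\chi=\int\sum_e|\phi_e'(y)|^Dh(\phi_ey)S_e(y)\dd\nu(y)\in(0,\infty].
\]

For a closed path $\kappa$ let $x_\kappa\in F$ be the fixed point of $\phi_\kappa$, and let $\ell_\kappa=S_\kappa(x_\kappa)$. Let $G$ be the closed subgroup of $\R$ generated by all $\ell_\kappa$. The system is \emph{non-lattice} if $G=\R$, and \emph{lattice} with span $a>0$ if $G=a\Z$. By Lem.~\ref{lem:psi} there is a H\"older function $\psi\colon Y\to\R$ with
\begin{equation}\label{eq:psi}
\zeta_e(y):=S_e(y)+\psi(\phi_ey)-\psi(y)\in G\qquad\text{for }y\in\overline{F_{t(e)}}.
\end{equation}
Thus our definition agrees with the cohomological one. We take $\psi=0$ if $G=\R$.

With $\lambda_d$ denoting Lebesgue measure, put
\[
\mu_t=\ee^{t(d-D)}\lambda_d(F_{\ee^{-t}}\cap\,\cdot\,).
\]
The \emph{Minkowski content} is $\cM(F)=\lim_{t\to\infty}\mu_t(\R^d)$, and $F$ is \emph{Minkowski measurable} if this limit exists in $(0,\infty)$. The \emph{local Minkowski content} exists if $\mu_t$ converges weakly to a finite measure. These notions always refer to the exponent $D$. For $D=d$ one has $\cM(F)=\lambda_d(\oF)$, so we assume $D<d$ throughout.

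\section{Main results}\label{sec:main}

Choose a point $p_e\in\phi_eX$ for each edge and let $\Pi=\{p_e:e\in E\}$. Our conditions are the following.
\begin{enumerate}
\item[(L)] $\Phi$ is regular and $\sum_er_e^D|\ln r_e|<\infty$, that is, $\chi<\infty$.
\item[(I)] $\displaystyle\int_0^1\eps^{D-d-1}\lambda_d(\Pi_\eps)\dd\eps<\infty$.
\end{enumerate}
By Fubini's theorem, (I) says that $\dist(\cdot,\Pi)^{D-d}$ is locally integrable. It does not depend on the choice of the $p_e$. Indeed, another choice $\Pi'$ satisfies $\lambda_d(\Pi'_\eps)\le C\lambda_d(\Pi_\eps)+C\eps^d\#\{e:r_e>\eps\}$, and $\sum_er_e^D<\infty$.

Let $u=\dist(\cdot,F)$ and fix $0<\rho<\rho_0/2$. Put $N=\{0<u<\rho\}$ and $w=u^{D-d}\mathbf 1_N$. Define $w_e(\phi_ey)=|\phi_e'(y)|^{D-d}w(y)$ for $y\in Y_{t(e)}$, and $w_e=0$ elsewhere.

\begin{thm}\label{thm:main}
Let $\Phi$ be a cGDS. If \textup{(L)} and \textup{(I)} hold, then
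\[
M=\frac1{(d-D)\chi}\int_Yh\cdot\Big(w-\sum_{e\in E}w_e\Big)\dd\lambda_d
\]
is given by an absolutely convergent integral, and $M>0$. As $t\to\infty$, the following hold.
\begin{enumerate}
\item If \textup{(L)} and \textup{(I)} hold and $\Phi$ is non-lattice, then $\mu_t\to M\nu$ weakly. In particular, $F$ is Minkowski measurable with $\cM(F)=M$.
\item If \textup{(L)} and \textup{(I)} hold and $\Phi$ is lattice with span $a$, then there is an $a$-periodic function $p$ of mean $M$, bounded above and away from zero, such that for every continuous $f$
\[
\int f\dd\mu_t-\int f(y)\,p(t+\psi(y))\dd\nu(y)\to0.
\]
\item If \textup{(I)} holds and \textup{(L)} fails, then $\mu_t(\R^d)\to0$.
\item If \textup{(L)} holds and \textup{(I)} fails, then $\mu_t(O)\to\infty$ for every strong open set $O$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:two}
For a non-lattice cGDS with a strong open set, any two of the properties \textup{(L)}, \textup{(I)} and ``$F$ is Minkowski measurable'' imply the third.
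\end{cor}

\begin{cor}\label{cor:finite}
The limit set of every finite non-lattice cGDS in $\R^d$ has a local Minkowski content, which is a positive multiple of $\nu$.
\end{cor}

\begin{rem}
Strong regularity implies (L). The conclusion of \cite[Thm.~3.5]{KK17} concerns a feasible open set $O$ and is proportional to $\nu(O)$, so it is informative only when $O$ is strong. It then says that $\mu_t(O)$ is bounded, which by (iv) forces (I). Hence Thm.~\ref{thm:main} covers all these systems. Part (i) gives $\mu_t(B)\to M\nu(B)$ whenever $\nu(\partial B)=0$. Some restriction on $B$ is needed, as $B=F$ shows.

In \cite{KK17} the sets $X_v$ may touch. After translating them apart, our theorem applies to each $F_v$. If $O$ is strong, the limit measures belonging to different $F_v$ are carried by the disjoint sets $O_v$. The overlaps of the $(F_v)_\eps$ are then negligible, so (i) and (ii) also hold for the original union.
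\end{rem}

We turn to the question whether the function $p$ in (ii) can be constant.

\begin{defn}\label{def:neck}
Let $d=2$. A closed disc $B(x_0,\delta)$ is a \emph{neck in $O$} if $B(x_0,2\delta)\subset O$ and the following holds: $\oF$ contains both endpoints of a diameter, and misses the open disc as well as one of the two open half-circles between these endpoints.
\end{defn}

\begin{thm}\label{thm:lattice}
Let $\Phi$ be a lattice cGDS in $\R^2$ which satisfies \textup{(L)} and has a strong open set $O$.
\begin{enumerate}
\item If $\oF$ is totally disconnected, then the local Minkowski content does not exist.
\item If $\Phi$ is an sGDS, and $\oF$ is totally disconnected or has a neck in $O$, then $F$ is not Minkowski measurable.
\end{enumerate}
\end{thm}

The distinction between the local and the total content in (i) is natural: on the line there are Minkowski measurable lattice self-conformal sets \cite{KK12}.

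\begin{cor}\label{cor:Lapidus}
Let $F\subset\R^2$ be the totally disconnected attractor of a finite conformal iterated function system with the open set condition. Then the local Minkowski content exists if and only if the system is non-lattice. If the maps are similarities, then $F$ is Minkowski measurable if and only if the system is non-lattice.
\end{cor}

This includes all planar self-similar sets with strong separation, also those of dimension $1$. For infinite systems the topological hypothesis cannot be dropped.

\begin{thm}\label{thm:carpet}
For every $D<2$ sufficiently close to $2$ there is an infinite lattice system of similarities of $[0,1]^2$ whose limit set has dimension $D$ and is Minkowski measurable. It satisfies all hypotheses of \cite[Thm.~3.5]{KK17}.
\end{thm}

\section{Applications and examples}\label{sec:appl}

On the line, (I) says that $\overline\Pi$ is a null set and that the $D$-th powers of the lengths of its gaps are summable.

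\subsection{Restricted continued fraction digits}

Let $\Lambda=\{k_1<k_2<\cdots\}\subset\N$ be infinite. Let $F_\Lambda$ be the set of numbers in $[0,1]$ whose continued fraction digits all lie in $\Lambda$, and suppose that its dimension satisfies $D<1$. In \cite{KK17} it is assumed that $\N\setminus\Lambda$ contains no two consecutive integers.

\begin{cor}
Suppose that $\sum_nk_n^{-2s}<\infty$ for some $s<D$. Then $F_\Lambda$ is Minkowski measurable if and only if $\sum_n(1/k_n-1/k_{n+1})^D<\infty$. In particular, $F_\Lambda$ is Minkowski measurable whenever $1/2<D<1$.
\end{cor}

\begin{proof}
Let $\phi_k(x)=1/(x+k)$ and use the cGDS $\{\phi_k\phi_l:k,l\in\Lambda\}$. It satisfies (L), and $(0,1)$ is a strong open set. Take $\Pi=\{\phi_k(1/l):k,l\in\Lambda\}$ and put $g_n=1/k_n-1/k_{n+1}$. The gaps within the $k$-th block of $\Pi$ are comparable to $k^{-2}g_n$, and the gaps between blocks are at most $2g_n$. So (I) is equivalent to $\sum_ng_n^D<\infty$. For $D>1/2$ this holds by subadditivity of $x\mapsto x^D$.

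By Cor.~\ref{cor:two} it remains to exclude the lattice case. Let $A,B$ be the matrices $\left(\begin{smallmatrix}0&1\\1&k\end{smallmatrix}\right)$ for two different digits. Let $\gamma>1$ and $-1/\gamma$ be the eigenvalues of $A$, and let $b_1,b_2$ be the diagonal entries of $B$ in the corresponding eigenbasis. For odd $n$ the spectral radius $\gamma_n$ of $A^nB$ satisfies $\gamma_n+1/\gamma_n=b_1\gamma^n-b_2\gamma^{-n}$, so $\gamma_n/\gamma^n\to b_1>0$. In the lattice case these ratios lie in a discrete subgroup of $(0,\infty)$, so they eventually equal $b_1$. Then $b_1b_2=-1=\det B$, and $A$ and $B$ share an eigenvector. This is impossible, since the eigenvectors of $A-B$ are the coordinate axes.
\end{proof}

\subsection{Borderline systems}

Fix $D\in(0,1)$ and $b>1$. Fill $(0,1]$ from right to left with intervals of lengths $r_1,g_1,r_2,g_2,\dots$, where $r_k\asymp(k\ln^b(k+1))^{-1/D}$. Let $\phi_k$ map $[0,1]$ affinely onto the interval of length $r_k$. If $\sum_kr_k^D\le1$, the dimension is $D$ and the system is not strongly regular.

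Suppose first that $\sum_kr_k^D=1$. Then (L) means $b>2$, and (I) means $\sum_kg_k^D<\infty$. For $g_k\asymp r_k$, the set $F$ is Minkowski measurable if $b>2$ and the system is non-lattice, while $\cM(F)=0$ if $b\le2$. For $b>2$ and $g_k\asymp k^{-1/D}$ we get $\cM(F)=\infty$.

Now let $\sum_kr_k^D<1$ and $g_k=ck^{-1/D}$, so that (L) and (I) both fail. The number of gaps of length at least $\delta$ is $\sum_\om\lfloor(cr_\om/\delta)^D\rfloor\sim c^D\delta^{-D}\sum_\om r_\om^D$. By \cite{LP93} such an asymptotic implies Minkowski measurability, whether or not the system is lattice. Thus measurability alone implies neither (L) nor (I).

\section{Preliminaries for the proofs}\label{sec:prelim}

From now on $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Thermodynamic formalism}

\begin{lem}[Bounded distortion, {\cite[Sec.~4.1]{MU03}}]\label{lem:bd}
If $\rho_0$ is small, the sets $Y_v\subset W_v$ are disjoint, $\phi_eY_{t(e)}\subset Y_{i(e)}$, and $r:=\sup_er_e<1$. For $\om\in E^*$ and $x,y\in Y_{t(\om)}$,
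\[
|S_\om(x)-S_\om(y)|\le C|x-y|^\alpha,\qquad|\phi_\om x-\phi_\om y|\asymp r_\om|x-y|.
\]
If $B(y,\delta)\subset Y_{t(\om)}$, then $\phi_\om B(y,\delta)$ lies between the two balls with centre $\phi_\om y$ and radii $\ee^{\pm C\delta^\alpha}|\phi_\om'(y)|\delta$. Moreover, $cr_\om r_{\om'}\le r_{\om\om'}\le r_\om r_{\om'}$.
\end{lem}

\begin{thm}[Ruelle--Perron--Frobenius, {\cite{MU03,KK17b}}]\label{thm:RPF}
Let $\Phi$ be regular. There is a unique probability measure $\nu$ on $Y$ with $\cL^*\nu=\nu$. It is the image under $\pi$ of the measure on $E^\infty$ which gives the cylinder $[\om]$ the mass
\[
\nu_\om=\int_{Y_{t(\om)}}|\phi_\om'|^D\dd\nu\asymp r_\om^D.
\]
There is a unique continuous $h$ on $Y$ with $\cL h=h$ and $\int h\dd\nu=1$. It is positive and $\alpha$-H\"older.
\end{thm}

The cited results are formulated on $E^\infty$, and they transfer to $Y$ as follows. Any eigenmeasure on $Y$ lifts to $E^\infty$ by the displayed formula. The function $h$ is a limit of Ces\`aro means of the equicontinuous sequence $\cL^n1$. It is determined by its values on $F$, because $\cL^nf\to0$ when $f|_F=0$.

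\begin{lem}\label{lem:count}
\begin{enumerate}
\item For all $j\in\R$ we have $\sum\{r_\om^D:\ee^{-j-1}<r_\om\le\ee^{-j}\}\le C$. If $\Phi$ is not regular, then $\sum_{\om\in E^*}r_\om^D<\infty$.
\item Assume \textup{(L)}. For $j\in\N$ and $v\in V$ there is a set $\cW_j^v$ of at least $c\ee^{jD}$ pairwise incomparable words with $t(\om)=v$ and $c\ee^{-j}\le r_\om\le\ee^{-j}$. Consequently $\liminf_t\mu_t(\R^d)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $P(D)<0$, the full series converges geometrically. Otherwise use $r_\om^D\asymp\nu_\om$ and the fact that an infinite word has boundedly many prefixes in the given range.

(ii) Consider the shortest prefixes $\om'e$ with $r_{\om'e}\le\ee^{-j}$. Their cylinders partition $E^\infty$, and $\ee^{-j}<r_{\om'}\le C\ee^{-j}/r_e$. By (i), those with a given last letter $e$ have total mass at most $Cr_e^D(1+|\ln r_e|)$. By (L), a finite set of last letters, independent of $j$, therefore carries half of the mass. These words satisfy $r_{\om'e}\asymp\ee^{-j}$, so there are at least $c\ee^{jD}$ of them. Append paths of bounded length which end at $v$.

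For a feasible $O\subset X$ the sets $\phi_\om O$, $\om\in\cW_j^v$, are disjoint, have volume at least $c\ee^{-jd}$, and lie in $F_{C\ee^{-j}}$. This gives the last assertion.
\end{proof}

The next lemma is a version of Liv\v sic's theorem.

\begin{lem}\label{lem:psi}
Let $G=a\Z$. Fix a closed path $\kappa$ at a vertex $v_0$, and paths $\gamma_v$ from $v_0$ to $v$ with $\gamma_{v_0}$ empty. Then $\psi=\lim_n(S_{\kappa^n\gamma_v}-n\ell_\kappa)$ exists uniformly on $Y_v$, is $\alpha$-H\"older, and satisfies \eqref{eq:psi}.
\end{lem}

\begin{proof}
Consecutive terms differ by $S_\kappa\circ\phi_{\kappa^n\gamma_v}-\ell_\kappa=O(r^{\alpha n})$, and the H\"older bound follows from Lem.~\ref{lem:bd}. Let $\eta$ be a path from $v$ to $v_0$. The fixed point $x_n$ of $\phi_{\kappa^n\gamma_v\eta}$ tends to $x_\kappa$, and $S_{\kappa^n\gamma_v}(\phi_\eta x_n)+S_\eta(x_n)-n\ell_\kappa\in G$. Hence $\psi(\phi_\eta x_\kappa)+S_\eta(x_\kappa)\in G$. Subtracting this relation from the one for $e\eta$ gives \eqref{eq:psi} at $y=\phi_\eta x_\kappa$. These points are dense in $F_v$.
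\end{proof}

\subsection{Solutions of the homogeneous renewal equation}

For functions on $Y\times\R$ put
\[
\cQ f(y,s)=\sum_e|\phi_e'(y)|^Df(\phi_ey,s+S_e(y)).
\]

\begin{lem}\label{lem:CD}
Let $\Phi$ be regular. Let $\fn$ be a measure on $\oF\times\R$ with $\sup_s\fn(\oF\times[s,s+1])<\infty$ and $\cQ^*\fn=\fn$. Then there is a $G$-invariant Radon measure $\varrho$ on $\R$ such that
\[
\fn(f)=\iint f(y,\sigma-\psi(y))\dd\varrho(\sigma)\dd\nu(y).
\]
\end{lem}

\begin{proof}
Fix a closed path $\kappa$ and a compactly supported Lipschitz function $\varphi$ on $\R$. Put
\[
A(\om,s)=\frac1{\nu_\om}\int_{Y_{t(\om)}\times\R}|\phi_\om'(y)|^D\varphi(s'+S_\om(y)-s)\dd\fn(y,s')
\]
and $\Delta(\om,s)=A(\om,s)-A(\om,s-\ell_\kappa)$. Both functions are bounded. Since $\cQ^*\fn=\fn$, for each $k$ the value $\Delta(\om,s)$ is the average of the values $\Delta(\om\om',s)$, $|\om'|=k$, with weights $\nu_{\om\om'}/\nu_\om\ge cr_{\om'}^D$.

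Let $\gamma$ be a path of bounded length from $t(\om)$ to $i(\kappa)$. By Lem.~\ref{lem:bd}, $S_{\om\gamma\kappa^{n+1}}=S_{\om\gamma\kappa^n}+\ell_\kappa+O(r^{\alpha n})$ uniformly. Therefore
\[
\Delta(\om\gamma\kappa^n,s)=A(\om\gamma\kappa^n,s)-A(\om\gamma\kappa^{n+1},s)+O(r^{\alpha n}),
\]
and $\sum_{n<n_0}\Delta(\om\gamma\kappa^n,s)\le C$ independently of $n_0$, $\om$ and $s$. Choose $(\om,s)$ with $\Delta(\om,s)>\sup\Delta-\eta$. The averaging property gives $\Delta(\om\gamma\kappa^n,s)\ge\sup\Delta-C_n\eta$, with $C_n$ independent of $(\om,s)$. Letting $\eta\to0$ yields $n_0\sup\Delta\le C$ for all $n_0$, so $\Delta\le0$. The same argument for $-\varphi$ gives $\Delta=0$.

For continuous $f$ and arbitrary $y_\om\in\phi_\om X$, invariance under $\cQ^n$ gives
\[
\int f(y)\varphi(s'-s)\dd\fn(y,s')=\lim_{n\to\infty}\sum_{|\om|=n}f(y_\om)\nu_\om A(\om,s).
\]
So $\fn$ is invariant under translation by every $\ell_\kappa$, hence under $G$.

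For $\varphi\ge0$ define $\nu_\varphi(f)=\int f(y)\varphi(s+\psi(y))\dd\fn$. Then
\[
\nu_\varphi(f)=\int\sum_e|\phi_e'(y)|^Df(\phi_ey)\,\varphi(s+\psi(y)+\zeta_e(y))\dd\fn=\nu_\varphi(\cL f).
\]
The shift by $\zeta_e(y)\in G$ can be omitted because $\zeta_e$ takes countably many values if $G=a\Z$, and because $\fn$ is a product with Lebesgue measure if $G=\R$. By Thm.~\ref{thm:RPF}, $\nu_\varphi=\varrho(\varphi)\nu$ for a positive $G$-invariant functional $\varrho$.
\end{proof}

\subsection{Kneser's inequality with a remainder}

\begin{lem}\label{lem:Kneser}
Let $u$ be the distance function of a compact set in $\R^d$, and let $0<\theta<1$ and $0\le s_1<s_2$. Let $Z\subset\{\theta s_1<u\le\theta s_2\}$ be a Borel set such that $u\le s_1$ on $Z_{(1-\theta)s_2}$. Then
\[
\theta^d\lambda_d\{s_1<u\le s_2\}+\lambda_d(Z)\le\lambda_d\{\theta s_1<u\le\theta s_2\}.
\]
\end{lem}

\begin{proof}
Almost every $x$ has a unique nearest point $n(x)$ in the set, and $\langle n(x)-n(y),x-y\rangle\ge0$. So $Tx=(1-\theta)n(x)+\theta x$ satisfies $|Tx-Ty|\ge\theta|x-y|$ and $u(Tx)=\theta u(x)$. The image of $\{s_1<u\le s_2\}$ thus has at least $\theta^d$ times its volume and lies in $\{\theta s_1<u\le\theta s_2\}$. It misses $Z$, since $|Tx-x|\le(1-\theta)s_2$.
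\end{proof}

\section{Proofs}\label{sec:proofs}

Put $\tau=-\ln u$, $m=w\lambda_d$ and $\langle f\rangle=\int_Nf(y,\tau(y))\dd m(y)$. Let $\mathcal T$ be the space of bounded continuous functions $f(y,s)$ on $Y\times\R$ which are Lipschitz in $s$, uniformly in $y$. Fix a non-increasing Lipschitz function $\beta$ with $\beta=1$ on $(-\infty,0]$ and $\beta=0$ on $[1,\infty)$.

\begin{prop}\label{prop:renewal}
Assume \textup{(I)}. Then $\lambda_d(\oF)=0$ and
\begin{equation}\label{eq:window}
m\{t\le\tau\le t+\eta\}\le C\eta\qquad(t\in\R,\ 0<\eta\le1).
\end{equation}
If $\Phi$ is not regular, then $m(N)<\infty$. If $\Phi$ is regular, there is a linear functional $\cR$ on $\mathcal T$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\langle f-\cQ f\rangle=\cR(f)$ if $f$ vanishes for all large $s$.
\item $\cR(f_n)\to\cR(f)$ if $f_n\to f$ pointwise, with uniformly bounded supremum norms and Lipschitz constants.
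\item $\cR(h)=\int h\cdot(w-\sum_ew_e)\dd\lambda_d$, and this integral converges absolutely.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: predecessors.} Only finitely many $r_e$ exceed a given size. Hence each point of $\oF$ lies in $\overline\Pi$ or in some $\phi_e\oF$, and iteration gives $\oF\subset F\cup\bigcup_\om\phi_\om\overline\Pi$. This is a null set by (I) and $D<d$.

Let $\widetilde N=\{(e,y):y\in N\cap Y_{t(e)}\}$ carry the measure $\mathrm d\widetilde m=|\phi_e'(y)|^D\dd m(y)$. Let $\Omega$ be the set of those $x\in N$ for which there is $(e,y)\in\widetilde N$ with $x=\phi_ey$ and $u(x)=\dist(x,\phi_eF)$. For each $x\in\Omega$ select the first such $e$ in a fixed enumeration of $E$, and let $\widetilde\Omega$ be the set of selected pairs. Then $(e,y)\mapsto\phi_ey$ is a Borel bijection from $\widetilde\Omega$ onto $\Omega$. Apply Lem.~\ref{lem:bd} to the ball $B(y,u(y))$. For $(e,y)\in\widetilde\Omega$ and $x=\phi_ey$ this gives $u(x)\le ru(y)$ and
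\begin{equation}\label{eq:pred}
\tau(x)=\tau(y)+S_e(y)+O(u(y)^\alpha),\qquad w(x)/w_e(x)=\ee^{O(u(y)^\alpha)}.
\end{equation}
The image of $\widetilde m|_{\{e\}\times N}$ under $\phi_e$ is $w_e\lambda_d$.

Let $x\in N\setminus\Omega$, and let $z\in\oF$ be a nearest point. If $z=\phi_ez'$ with $z'\in\oF$, then $u(x)\ge cr_e$. Otherwise $x$ would lie in the image under $\phi_e$ of the open ball of radius $\rho$ about $z'$, hence in $\Omega$. If $z$ is not of this form, then $z\in\overline\Pi$. In both cases $\dist(x,\Pi)\le Cu(x)$. By (I),
\begin{equation}\label{eq:source}
m(N\setminus\Omega)\le C\int_{\Pi_{C\rho}}\dist(x,\Pi)^{D-d}\dd x<\infty.
\end{equation}

\emph{Step 2: the upper bound.} Starting from $x\in N$, pass to the selected predecessor as long as this is possible. At each step $u$ grows by a factor of at least $1/r$. So the process stops, and the errors in \eqref{eq:pred} have a bounded sum. Thus $x=\phi_\om y$ with $y\in N\setminus\Omega$ and $\tau(x)=\tau(y)-\ln r_\om+O(1)$, and $\mathrm dm(x)\le Cr_\om^D\dd m(y)$. Consequently
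\[
m\{t\le\tau\le t+1\}\le C\int_{N\setminus\Omega}\sum_{\om\in E^*}r_\om^D\,\mathbf 1\{|\tau(y)-\ln r_\om-t|\le C\}\dd m(y)\le C
\]
by Lem.~\ref{lem:count}(i) and \eqref{eq:source}. In the irregular case the same argument gives $m(N)\le C\sum_\om r_\om^D<\infty$.

In all cases it follows that $\int u^\alpha\dd m<\infty$ and $\lambda_d(F_\eps)\le C\eps^{d-D}$. Lem.~\ref{lem:Kneser} with $s_1=0$ and $Z=\varnothing$ gives $\lambda_d(F_\eps\setminus F_{\ee^{-\eta}\eps})\le d\eta\,\lambda_d(F_\eps)$, whence \eqref{eq:window}.

\emph{Step 3: the remainder.} For $f\in\mathcal T$, $(e,y)\in\widetilde N$ and $x=\phi_ey$ write $\widetilde f(e,y)=f(x,\tau(y)+S_e(y))$. On $\widetilde\Omega$ put also $\widehat f(e,y)=f(x,\tau(x))\,w(x)/w_e(x)$. If $f$ vanishes for large $s$, a change of variables gives
\begin{equation}\label{eq:R}
\langle f-\cQ f\rangle=\int_{N\setminus\Omega}f(x,\tau(x))\dd m+\int_{\widetilde\Omega}(\widehat f-\widetilde f)\dd\widetilde m-\int_{\widetilde N\setminus\widetilde\Omega}\widetilde f\dd\widetilde m.
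\end{equation}
By \eqref{eq:pred}, $|\widehat f-\widetilde f|\le Cu(y)^\alpha$, with $C$ depending only on the supremum norm and the Lipschitz constant of $f$. This bound is $\widetilde m$-integrable by Step 2.

Take $f(y,s)=h(y)\beta(s-T)$. Since $\cL h=h$ and $S_e>0$, we have $\cQ f\le f$. So the left side of \eqref{eq:R} is non-negative, while the first two terms on the right are bounded uniformly in $T$. Letting $T\to\infty$ and using $h\ge c$, we obtain
\[
\widetilde m(\widetilde N\setminus\widetilde\Omega)<\infty.
\]
The right side of \eqref{eq:R} therefore makes sense for all $f\in\mathcal T$; call it $\cR(f)$. Then (a) holds, (b) follows by dominated convergence, and (c) follows by changing variables back to $x$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}\,\textup{(i)--(iii)}]
If $\Phi$ is not regular, then $\mu_t(\R^d)\le m\{\tau\ge t\}\to0$. So let $\Phi$ be regular. For $T\in G$ let $\fn_T$ be the image of $m$ under $y\mapsto(y,\tau(y)-T)$. By \eqref{eq:window} this family is vaguely relatively compact. Let $\fn$ be a limit point as $T\to\infty$. It is carried by $\oF\times\R$.

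\emph{Step 1: $\fn$ is invariant.} For compactly supported $f\in\mathcal T$, Prop.~\ref{prop:renewal} gives $\fn_T(f-\cQ f)=\cR(f(\cdot,\cdot-T))\to0$. The $e$-th term of $\cQ f$ is continuous and compactly supported, and it contributes at most $Cr_e^D$ to $\fn_T(\cQ f)$. So we may pass to the limit and obtain $\cQ^*\fn=\fn$. Let $\varrho$ be the measure from Lem.~\ref{lem:CD}.

\emph{Step 2: identification of $\varrho$.} Let $q$ be a $G$-periodic Lipschitz function (a constant if $G=\R$), and put $h_q(y,s)=h(y)q(s+\psi(y))$. By \eqref{eq:psi}, $h_q-\cQ h_q$ vanishes on $\oF\times\R$. It is $\alpha$-H\"older in $y$, uniformly in $s$, so it is $O(u^\alpha)$. Put
\[
B(y,s)=\sum_e|\phi_e'(y)|^Dh_q(\phi_ey,s+S_e(y))\,\big(\beta(s)-\beta(s+S_e(y))\big).
\]
For $T\in G$ and $f_T(y,s)=h_q(y,s)\beta(s-T)$ we have
\[
(f_T-\cQ f_T)(y,s)=\beta(s-T)(h_q-\cQ h_q)(y,s)+B(y,s-T).
\]
By Prop.~\ref{prop:renewal} and dominated convergence,
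\begin{equation}\label{eq:flux}
\lim_{T\to\infty}\fn_T(B)=\cR(h_q)-\langle h_q-\cQ h_q\rangle=:I(q),\qquad I(1)=\cR(h).
\end{equation}

We now compute $\fn(B)$. Let $\bar q$ be the mean of the periodic measure $q\varrho$ per unit length. The function
\[
k(b)=\int q(\sigma)\big(\beta(\sigma)-\beta(\sigma+b)\big)\dd\varrho(\sigma)-b\bar q
\]
is bounded and $G$-periodic. Using \eqref{eq:psi} we find
\[
\fn(B)=\int\sum_e|\phi_e'(y)|^Dh(\phi_ey)\Big(\bar q\,S_e(y)+k(-\psi(\phi_ey))-k(-\psi(y))\Big)\dd\nu(y).
\]
The two terms with $k$ cancel because $\cL^*\nu=\nu$ and $\cL h=h$. Hence $\fn(B)=\bar q\chi$.

If $\chi=\infty$, take $q=1$. All terms of $B$ are then non-negative, so Fatou's lemma and \eqref{eq:flux} give $\fn(B)<\infty$. This forces $\varrho=0$.

If $\chi<\infty$, note that the $e$-th term of $B$ is supported where $-S_e(y)\le s\le1$. It contributes at most $Cr_e^D(1+|\ln r_e|)$ to $\fn_T(B)$, and this is summable by (L). So $\bar q=I(q)/\chi$ for every $q$, which determines $\varrho$. In particular, the mean of $\varrho$ is $\cR(h)/\chi=(d-D)M$.

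In both cases the limit point is unique, so $\fn_T\to\fn$.

\emph{Step 3: conclusion.} Write $t=T+\theta$ with $T\in G$, where $\theta\in[0,a)$ if $G=a\Z$ and $\theta=0$ otherwise. Then
\[
\int f\dd\mu_t=\int f(y)\,\ee^{-(d-D)(s-\theta)}\mathbf 1_{\{s\ge\theta\}}\dd\fn_T(y,s).
\]
By \eqref{eq:window} the integrand can be approximated by continuous compactly supported functions, with an error which is small uniformly in $T$ and $\theta$. Hence the right side converges, uniformly in $\theta$, to $\int f(y)p(\theta+\psi(y))\dd\nu(y)$, where
\[
p(b)=\int_{[b,\infty)}\ee^{-(d-D)(\sigma-b)}\dd\varrho(\sigma).
\]
If $\chi=\infty$, then $p=0$, which completes (iii). Under (L), the function $p$ is bounded and $G$-periodic, with mean $M$. By Lem.~\ref{lem:count}(ii), $\varrho\ne0$, so $\inf p>0$. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}\,\textup{(iv)}]
Since $O$ is strong, $F\cap O$ is dense in $F$. Hence
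\begin{equation}\label{eq:sep}
\phi_{\om'}\oF\cap\phi_\om O=\varnothing\quad\text{for incomparable }\om,\om'.
\end{equation}
Choose $p_e\in\phi_eF$. For $v\in V$ let $n_j$ be the largest size of an $\ee^{-j}$-separated subset of $\{p_e:i(e)=v\}$. As (I) fails, $\sum_j\ee^{-jD}n_j=\infty$ for some $v$. On the other hand, $\sum_j\ee^{-jD}\#\{e:r_e>\ee^{-j}\}<\infty$. So there are sets $E_j$ of edges with $i(e)=v$ and $r_e\le\ee^{-j}$, whose points $p_e$ are $\ee^{-j}$-separated, such that $\sum_j\ee^{-jD}\#E_j=\infty$.

Fix a word $\eta$ with $t(\eta)=v$ and $\phi_\eta X\subset O$, and fix a large $j_0$. For $n\in\N$ consider the points
\[
\phi_{\om\eta}(p_e)\in F,\qquad j_0\le j<n,\quad\om\in\cW_{n-j}^{i(\eta)},\quad e\in E_j.
\]
The ball of radius $\ee^{-n}$ about such a point lies in $\phi_\om O$, and $r_{\om\eta e}\le\ee^{-n}<r_\om$.

Suppose that the points given by $(j,\om,e)$ and $(j',\om',e')$ are closer than $c_0\ee^{-n}$, where $c_0<1$ is small. By \eqref{eq:sep}, $\om$ and $\om'\eta e'$ are comparable. As $r_\om>r_{\om'\eta e'}$, the word $\om$ is a prefix of $\om'\eta$. Likewise $\om'$ is a prefix of $\om\eta$. Thus $r_\om\asymp r_{\om'}$, and $|j-j'|<L$ for a constant $L\in\N$.

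Restrict $j$ to a residue class modulo $L$ along which the series still diverges. Then $j=j'$. The words $\om$ and $\om'$ are comparable, hence equal. Finally $e=e'$, because $\phi_{\om\eta}$ maps $\ee^{-j}$-separated points to $c\ee^{-n}$-separated points. So our points are $c_0\ee^{-n}$-separated, and
\[
\mu_n(O)\ge c\,\ee^{-nD}\sum_j\#\cW_{n-j}^{i(\eta)}\,\#E_j\ge c\sum_j\ee^{-jD}\#E_j,
\]
where $j$ runs through the chosen class in $[j_0,n)$. This tends to infinity with $n$. Non-integer $t$ are covered by monotonicity of $F_\eps$.
\end{proof}

Cors.~\ref{cor:two} and \ref{cor:finite} follow immediately.

\begin{proof}[Proof of Thm.~\ref{thm:lattice}\,\textup{(ii)}]
By Lem.~\ref{lem:count}(ii), $F$ is infinite, so it has no isolated points. Suppose first that $\oF$ is totally disconnected. Take two very close points of $F\cap O$, and a relatively open and closed set $A\subset\oF$ of very small diameter which contains only one of them. Let $z\in A$ and $z'\in\oF\setminus A$ minimise $|z-z'|$. Any further point of the closed disc with diameter $[z,z']$ is closer than $|z-z'|$ to both $z$ and $z'$, so it cannot belong to $\oF$. This disc is a neck in $O$.

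It therefore suffices to treat a neck in $O_v$. Choose coordinates in which its centre is $0$, the endpoints of the diameter are $(\pm\delta,0)$, and the upper half-circle is free. Then
\begin{equation}\label{eq:neck}
u(x,y)\le\sqrt{\delta^2+y^2}\ \ (|x|\le2\delta),\qquad u(\delta,y)\le|y|,\qquad u(0,y)\ge\delta-o(y)\ \ (y\downarrow0).
\end{equation}
For the last bound, let $z=(z_1,z_2)\in\oF$ be nearest to $(0,y)$. Then $\limsup_{y\downarrow0}z_2\le0$ by compactness, and $|z-(0,y)|^2\ge\delta^2-2yz_2$.

For an sGDS the function $\psi$ of Lem.~\ref{lem:psi} is constant on each $Y_v$, so the numbers $\ln r_\om$ lie in finitely many cosets of $a\Z$. Hence at least $c\ee^{jD}$ words of $\cW_j^v$ have the same ratio $q_j\asymp\ee^{-j}$. We use only these words. The discs $\phi_\om B(0,2\delta)$ are disjoint, and $\oF\cap\phi_\om O=\phi_\om(\oF\cap O)$ by \eqref{eq:sep}. So each function $q_j^{-1}u\circ\phi_\om$ satisfies \eqref{eq:neck}, with the same $o(y)$.

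Fix $K\ge1$ and let $\eta>0$ be small in terms of $K$. Put
\[
\theta=1-4\eta,\qquad s_1=(1+\eta)\delta q_j,\qquad s_2=(1+2\eta)\delta q_j.
\]
Let $Z$ be the set of points with $\theta s_1<u\le\theta s_2$ in the rectangles $\phi_\om([0,\delta]\times[0,K\eta\delta])$. On $Z_{(1-\theta)s_2}$ we have $u\le\delta q_j\sqrt{1+(K+5)^2\eta^2}\le s_1$, so Lem.~\ref{lem:Kneser} applies. Along the image of each horizontal segment, the $1$-Lipschitz function $u$ passes from a value at least $(1-\eta)\delta q_j>\theta s_2$ to a value at most $K\eta\delta q_j<\theta s_1$. So the segment meets $Z$ in length at least $\eta\delta q_j/2$. Hence $\lambda_2(Z)\ge cK\eta^2q_j^{2-D}$, and
\[
\lambda_2(F_{\theta s_2})-\lambda_2(F_{\theta s_1})-\theta^2\big(\lambda_2(F_{s_2})-\lambda_2(F_{s_1})\big)\ge cK\eta^2q_j^{2-D},
\]
with $c$ independent of $K$, $\eta$ and $j$.

Suppose that $\cM(F)$ exists and is finite. Dividing by $q_j^{2-D}$ and letting $j\to\infty$ gives
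\[
cK\eta^2\le\cM(F)\,\delta^{2-D}(\theta^{2-D}-\theta^2)\big((1+2\eta)^{2-D}-(1+\eta)^{2-D}\big)\le C\eta^2,
\]
where $C$ does not depend on $K$. For large $K$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lattice}\,\textup{(i)}]
We linearise the system, in the spirit of the rigidity theory in \cite{MPU01}. Identify $\R^2$ with $\mathbb C$. In Lem.~\ref{lem:psi} choose $\kappa$ such that $\phi_\kappa$ is holomorphic, and put $\Lambda=\phi_\kappa'(x_\kappa)$. The Koenigs function $\mathcal K=\lim_n\Lambda^{-n}(\phi_\kappa^n-x_\kappa)$ is holomorphic and injective on $\inte Y_{v_0}$, and $\mathcal K\circ\phi_\kappa=\Lambda\mathcal K$. Put $\Theta_v=\mathcal K\circ\phi_{\gamma_v}$ on $\inte Y_v$. Then $|\Theta_v'|=\ee^{-\psi}$. The maps $\widetilde\phi_e=\Theta_{i(e)}\phi_e\Theta_{t(e)}^{-1}$ satisfy $-\ln|\widetilde\phi_e'|\circ\Theta_{t(e)}=\zeta_e$, where $\zeta_e$ is now defined by the formula in \eqref{eq:psi} on all of $\inte Y_{t(e)}$.

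We claim that each $\widetilde\phi_e$ is a similarity. Otherwise $\zeta_e$ is a non-constant harmonic function which is locally constant on $F_{t(e)}$. Its critical points are isolated, so some set $\phi_\om F_{v_0}$ lies in a smooth arc. Then $\mathcal K(F_{v_0})$ lies, near $0$, in a smooth arc through $0$. It is also invariant under multiplication by $\Lambda$. For non-zero $z,z'\in\mathcal K(F_{v_0})$ the directions of $\Lambda^nz$ and $\Lambda^nz'$ thus approach the same line, so $z/z'$ is real.

After a rotation we may therefore assume that $\Theta_v(F_v)\subset\mathcal K(F_{v_0})\subset\R$ for all $v$. Either $\widetilde\phi_e$ or its complex conjugate is holomorphic. As $F$ has no isolated points, the derivative of this map is real on $\Theta_{t(e)}(F_{t(e)})$, and its modulus is locally constant there. By the identity theorem the derivative is constant. This contradiction proves the claim.

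Translate the images of the $\Theta_v$ apart and combine them into one conformal diffeomorphism $\Theta$ near $\oF$. The set $\Theta F$ is generated by the similarities $\widetilde\phi_e$ and has the strong open set $\Theta(O\cap\inte Y)$. The ratio of $\widetilde\phi_\om$ lies in $\ee^{a\Z}$ and is comparable to $r_\om$. The proof of (ii) used only these facts and the sets $\cW_j^v$. So $\eps^{D-2}\lambda_2((\Theta F)_\eps)$ has no finite limit.

However, $\dist(\Theta x,\Theta F)=(1+o(1))|\Theta'(x)|u(x)$ uniformly as $u(x)\to0$. Suppose that $\mu_t\to\mu$ weakly. Using a partition of unity on whose supports $|\Theta'|$ is almost constant, we get $\eps^{D-2}\lambda_2((\Theta F)_\eps)\to\int|\Theta'|^D\dd\mu<\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:Lapidus}]
A strong open set exists by \cite{Sch94,PRSS01}. If $D=2$, then $\lambda_2(F)>0$ by Lem.~\ref{lem:count}(ii), and $F$ has interior points by the same references. So $D<2$. Now combine Cor.~\ref{cor:finite} with Thm.~\ref{thm:lattice}.
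\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:carpet}]
We first construct a hole whose parallel volume produces no oscillation, and then tile its complement with dyadic squares.

\emph{Step 1: the hole.} For $D\in[1,2]$ define a smooth decreasing function $\vartheta\colon[1,2]\to[\pi/3,\pi/2)$ by $\vartheta(2)=\pi/3$ and
\begin{equation}\label{eq:angle}
s^D\Big(6\tan\vartheta(s)-6\vartheta(s)+\frac{2\pi}{1-2^{-D}}\Big)=\text{const}.
\end{equation}
Differentiate, and use $6\vartheta\ge2\pi$, $D\le2^D-1$ and $\tan\vartheta\ge\sqrt3$. This gives
\[
-6s\vartheta'\tan^2\vartheta\le12\tan\vartheta+2\pi<6\tan^3\vartheta,
\]
so $\tan\vartheta+s\vartheta'>0$. Put $x(s)=\int_s^2\mathrm d\sigma/\cos\vartheta(\sigma)$. Let $H\subset\mathbb C$ be the union of the open discs of radius $s\in[1,2]$ centred at $x(s)$ and at $\ee^{\pm2\pi\ii/3}x(s)$. It has the symmetries of an equilateral triangle. In the sector $\Sigma=\{0\le\arg z\le\pi/3\}$ the rotated discs add nothing, since their centres are no closer than $x(s)$.

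The curve $z(s)=x(s)+s\ee^{\ii\vartheta(s)}$ satisfies $z'=(\tan\vartheta+s\vartheta')\,\ii\ee^{\ii\vartheta}$. It moves left and up, ends at $2\ee^{\pi\ii/3}$, and therefore lies in $\Sigma$. For any $z\in\mathbb C$,
\[
\frac{\partial}{\partial s}\big(|z-x(s)|^2-s^2\big)=\frac{2(\operatorname{Re}z-\operatorname{Re}z(s))}{\cos\vartheta(s)}.
\]
So $|z-x(s)|^2-s^2$ is minimal where $\operatorname{Re}z(s)=\operatorname{Re}z$, or at an endpoint if there is no such $s$. It follows that $\partial H\cap\Sigma$ consists of the curve $z([1,2])$ and the arc $x(1)+\ee^{\ii[0,\vartheta(1)]}$.

On the segments $[x(s),z(s)]$ and on the radii of this arc, the distance to $\partial H$ is the distance to the outer endpoint. These segments do not cross, and they sweep out $H\cap\Sigma$ from one edge of $\Sigma$ to the other. The level curve $s\mapsto z(s)-\eps\ee^{\ii\vartheta(s)}$ has speed $\tan\vartheta+(s-\eps)\vartheta'>0$. So the length of $\{z\in H:\dist(z,\partial H)=\eps\}$ is
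\[
\ell(\eps)=6\int_{\max(1,\eps)}^2\big(\tan\vartheta(s)+(s-\eps)\vartheta'(s)\big)\dd s+6\vartheta(1)\max(1-\eps,0)
\]
for $\eps\le2$, and $\ell=0$ afterwards. Thus $\ell$ is Lipschitz, and
\[
-\ell'=2\pi\ \text{ on }(0,1),\qquad-\ell'=2\pi+6\tan\vartheta-6\vartheta\ \text{ on }(1,2).
\]
By \eqref{eq:angle}, $\sum_{n\in\Z}(2^n\eps)^D\ell'(2^n\eps)$ is constant almost everywhere. Hence $\int_0^\infty\eps^{s-1}\ell'(\eps)\dd\eps=0$ for $s=D+2\pi\ii k/\ln2$ and $k\in\Z\setminus\{0\}$.

Now let $1<D<2$, and let $V_H(\eps)=\int_0^\eps\ell$ be the inner parallel volume of $H$. Two integrations by parts give
\[
\int_0^\infty\eps^{s-3}V_H(\eps)\dd\eps=-\frac1{(2-s)(s-1)}\int_0^\infty\eps^{s-1}\ell'(\eps)\dd\eps\qquad(1<\operatorname{Re}s<2).
\]
So all non-zero Fourier modes of the continuous function $\sum_n(2^n\eps)^{D-2}V_H(2^n\eps)$ of $\ln\eps$ vanish. That is,
\begin{equation}\label{eq:const}
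\sum_{n\in\Z}(2^n\eps)^{D-2}V_H(2^n\eps)=c_H>0\qquad\text{for all }\eps>0.
\end{equation}
Property \eqref{eq:const} is preserved under scaling. The diameter and perimeter of $H$ are bounded uniformly in $D$, and $H$ contains a disc of radius $2$. After scaling by a fixed factor and translating, we may assume that $\overline H\subset(0,\frac12)^2$ and $\lambda_2(H)\ge c$.

\emph{Step 2: the system.} Tile the four quarters of $X=[0,1]^2$ as follows.
\begin{itemize}
\item Tile $[0,\frac12]^2\setminus\overline H$ by its maximal closed dyadic squares.
\item Tile the second quarter, up to one corner point, by three squares of side $2^{-k}$ for each $k\ge2$.
\item Leave the third quarter whole, and cut the fourth into four equal squares.
\end{itemize}
There are at most $C2^k$ squares of side $2^{-k}$, uniformly in $D$, and their total area is $1-\lambda_2(H)$. So the sum of the $D$-th powers of their sides is less than $1$ when $D$ is close to $2$.

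Cutting a square into four multiplies its contribution to this sum by $2^{2-D}$. Cut all squares in the first two quarters repeatedly, as long as the sum remains at most $1$. In this family each contribution is at most the sum of the smaller ones, because $2^{-kD}\le3\sum_{l>k}2^{-lD}$. By the greedy algorithm, its subsums therefore fill an interval. So we can cut a suitable subfamily once more and make the total exactly $1$.

Let the $\phi_e$ be the homotheties of $X$ onto the resulting squares. Then $\sum_er_e^D=1$, and $\sum_er_e^s<\infty$ for all $s>1$. The system has dimension $D$, is strongly regular, and is lattice with span $\ln2$.

\emph{Step 3: the content.} The points of $X$ which lie neither in $H$ nor in a square are limits of small squares, so they belong to $\oF$. By iteration, $\oF=X\setminus\bigcup_\om\phi_\om H$. This is a null set, and the holes $\phi_\om H$ are disjoint. Put $U_n=\sum\{r_\om^D:r_\om=2^{-n}\}\le1$. Then
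\[
\eps^{D-2}\lambda_2(F_\eps)=\eps^{D-2}(4\eps+\pi\eps^2)+\sum_{n\ge0}U_n(2^n\eps)^{D-2}V_H(2^n\eps).
\]
The step distribution $(r_e^D)_e$ on the integers $-\log_2r_e$ is aperiodic and has finite mean. By the discrete renewal theorem \cite[Ch.~XIII]{Fel68}, $U_n$ converges to the reciprocal $U_\infty>0$ of this mean. Since $V_H(\eps)\le C\min(\eps,1)$, \eqref{eq:const} shows that the right side tends to $U_\infty c_H$ as $\eps\to0$. So $F$ is Minkowski measurable.

Finally we check the remaining hypotheses of \cite{KK17} for $O=(0,1)^2$. The projection condition holds because $\partial X\subset\oF$. The first gap $\Gamma=O\setminus\bigcup_e\phi_eO$ agrees with $H$ up to a null set. Hence $\lambda_2(\Gamma)>0$ and $\lambda_2(F_\eps\cap\Gamma)\le C\eps=C\eps^{2-D+\gamma}$ with $\gamma=D-1>0$.
\end{proof}

\end{document}
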